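\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[A short proof of a Fischer type decomposition theorem]{A short proof of a Fischer type decomposition theorem for entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Aldaz and Render: if $P$ is a polynomial with leading term $P_k$, then every entire function $f$ of sufficiently low order can be written as $f=P\cdot q+r$, where $P_k^*(D)r=0$ and the orders of $q$ and $r$ do not exceed that of $f$. The proof rests on one estimate. On polynomials of degree at most $m$, Fischer division by $P$ does not increase the $L^2$ norm over a ball, as soon as the radius exceeds a suitable power of $m$.

The same estimate gives uniqueness for the whole range of orders, and shows that in the Banach spaces of Khavinson and Shapiro the remainder belongs to the same space as $f$.
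\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal{P}_m(\C^d)$ be the space of complex polynomials in $z=(z_1,\dots,z_d)$ that are homogeneous of degree $m$. If $f$ is a polynomial or an entire function, $f_m\in\mathcal{P}_m(\C^d)$ stands for the term of degree $m$ in its Taylor expansion about $0$. For a polynomial $P=\sum c_\alpha z^\alpha$ we write $P^*(D)=\sum\overline{c_\alpha}\,\partial^\alpha$. The \emph{apolar inner product} $\langle\cdot,\cdot\rangle_a$ is the one for which the monomials are orthogonal and $\|z^\alpha\|_a^2=\alpha!$.

Fix a nonzero $P_k\in\mathcal{P}_k(\C^d)$, with $k>0$. By a theorem of E. Fischer, for each polynomial $g$ there is exactly one polynomial $Tg$ such that
\begin{equation}\label{defT}
P_k^*(D)\,(g-P_k\cdot Tg)=0 .
\end{equation}
H. S. Shapiro extended this result to entire functions in \cite[Theorem 1]{Shap89}. Matters are more delicate when the divisor has terms of lower degree. D. Khavinson and Shapiro studied the divisor $P_k-1$ on certain Banach spaces of entire functions, under a uniqueness assumption, cf. \cite[Theorem 3]{KhSh92}. They relied on lower bounds for $\|P_kf_m\|_a$, which amount to upper bounds for $\|Tf_m\|_a$. Starting from bounds of this kind, J. M. Aldaz and H. Render obtained the following result for general divisors, cf. \cite[Theorem 2]{AlRe23}. (There $\tau$ is an integer, but this plays no role below.)

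\begin{theorem}\label{main}
Suppose that $C>0$ and $0\le\tau\le k$ are such that
\begin{equation}\label{hyp}
\|Tg\|_a\le C\,m^{-\tau/2}\,\|g\|_a
\quad\text{for all } m>0 \text{ and } g\in\mathcal{P}_m(\C^d).
\end{equation}
Let $P=P_k-P_\beta-\cdots-P_0$, where $0\le\beta<k$ and $P_j\in\mathcal{P}_j(\C^d)$. If $f$ is an entire function on $\C^d$ whose order $\rho$ satisfies
\begin{equation}\label{order}
\rho\,(k-\tau)<2(k-\beta),
\end{equation}
then there are entire functions $q$ and $r$, of order at most $\rho$, such that
\[
f=P\cdot q+r\quad\text{and}\quad P_k^*(D)r=0 .
\]
\end{theorem}

The proof in \cite{AlRe23}, which is the only one we know of, expands the quotient of each $f_m$ into products $TP_{s_j}\cdots TP_{s_0}Tf_m$. It estimates each product in the apolar norm, regroups the products by degree, and then recovers the order of $q$ from the size of its homogeneous terms.

Here we replace the apolar norm by the $L^2$ mean over a ball, and we let the radius depend on $m$. For a radius of size $m^{(k-\tau)/(2(k-\beta))}$ or more, the lower terms of $P$ are a small perturbation of $P_k$, and the quotient of $f_m$ is no larger than $f_m$ (Lemma \ref{key}). Condition (\ref{order}) ensures that on these balls $f$ has size $e^{o(m)}$, so the quotients can be added by Cauchy's estimates. This bounds the maximum modulus of $q$ directly by that of $f$. No multiple sums appear, and we need neither Beauzamy's inequality nor the description of the order in terms of Taylor coefficients.

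Several ingredients come from earlier work. As in \cite{AlRe23}, we obtain $q$ by adding the quotients of the $f_m$, and our Neumann series for these quotients is a compact form of the expansion in \cite[Theorem 17]{Rend08}. The closest estimates are those of \cite[Section 3]{ReAl22}, where, for the operator $\Delta^k$, the above products are bounded one at a time in $L^2$ of the real unit sphere. The relation between apolar and integral norms is classical, cf. \cite{Barg61} and \cite[Section 1.4]{Rudi80}. Choosing radii so as to make a Neumann series converge is familiar from proofs of the Weierstrass division theorem, cf. \cite[Chapter 2]{GrRe84}. What is added here is the use of a separate radius for each degree.

Sections 2 and 3 contain the complete proof of Theorem \ref{main}. The remaining two sections give further consequences of Lemma \ref{key}. Theorem \ref{unique} extends the uniqueness result of \cite{AlRe24} to the whole range (\ref{order}), and Theorem \ref{banach} answers a question raised in \cite[Section 7]{AlRe23}.

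\section{The apolar inner product and means over balls}

Multiplication by $z_j$ is adjoint to $\partial/\partial z_j$ for the apolar inner product. Hence the kernel of $P_k^*(D)$ in $\mathcal{P}_n(\C^d)$ is the orthogonal complement of $P_k\cdot\mathcal{P}_{n-k}(\C^d)$, which proves Fischer's theorem. It also shows that $T$ is linear, maps $\mathcal{P}_n(\C^d)$ into $\mathcal{P}_{n-k}(\C^d)$, and vanishes on $\mathcal{P}_n(\C^d)$ for $n<k$.

Let $B_R\subset\C^d$ be the ball with center $0$ and radius $R$, and let $V$ be Lebesgue measure. For $g$ entire, set
\[
M(g,R):=\sup_{B_R}|g|,\qquad
\|g\|_R^2:=\frac{1}{V(B_R)}\int_{B_R}|g|^2\,dV .
\]
The \emph{order} of $g$ is the infimum of all $\sigma>0$ with $M(g,R)=O(e^{R^\sigma})$ as $R\to\infty$. The following facts are standard.

\begin{lemma}\label{means}
For every entire function $g$ and every $R>0$ we have
\begin{equation}\label{parseval}
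\|g\|_R^2=\sum_{n=0}^\infty\|g_n\|_R^2,\qquad
\|g_n\|_R^2=\frac{d!}{(n+d)!}\,R^{2n}\,\|g_n\|_a^2 .
\end{equation}
In particular, $\|g\|_R$ is nondecreasing in $R$. Furthermore,
\begin{equation}\label{cauchy}
\|g_n\|_R\le 2^{-n}M(g,2R)\quad\text{and}\quad M(g,R)\le 2^d\,\|g\|_{2R}.
\end{equation}
\end{lemma}

\begin{proof}
Rotating each coordinate shows that the monomials are orthogonal in $L^2(B_R)$. If $|\alpha|=n$, writing $e^{-|z|^2}=\int_{|z|^2}^\infty e^{-t}\,dt$ we get
\[
\pi^d\alpha!=\int_{\C^d}|z^\alpha|^2e^{-|z|^2}dV
=\int_0^\infty e^{-t}\,t^{n+d}\,dt\int_{B_1}|z^\alpha|^2\,dV .
\]
Dividing by the case $\alpha=0$ gives $\|z^\alpha\|_1^2=d!\,\alpha!/(n+d)!$, and (\ref{parseval}) follows. Thus $\|g_n\|_R=2^{-n}\|g_n\|_{2R}\le 2^{-n}\|g\|_{2R}\le 2^{-n}M(g,2R)$. Finally, if $z\in B_R$, then $g(z)$ is the mean of $g$ over the ball $z+B_R\subset B_{2R}$, so $|g(z)|^2\le 2^{2d}\|g\|_{2R}^2$.
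\end{proof}

\section{Proof of Theorem \ref{main}}

We first divide polynomials. Write $L:=P_\beta+\cdots+P_0$, so that $P=P_k-L$. The operator $LT\colon g\mapsto L\cdot Tg$ lowers degrees and annihilates the constants. Hence $I-LT$ is invertible on polynomials, with inverse
\[
U:=\sum_{j\ge0}(LT)^j ,
\]
the sum being finite on each polynomial. Set $T_P:=TU$. If $u=Ug$, then $g=u-LTu$, and therefore, by (\ref{defT}),
\begin{equation}\label{division}
g-P\cdot T_Pg=u-P_k\cdot Tu\in\ker P_k^*(D).
\end{equation}

\begin{lemma}\label{key}
Assume (\ref{hyp}). There is a constant $A\ge1$ such that, with
\[
R_m:=A\,(m+1)^{\kappa},\qquad \kappa:=\frac{k-\tau}{2(k-\beta)},
\]
every polynomial $g$ of degree at most $m$ satisfies
\[
\|Ug\|_R\le2\|g\|_R\quad\text{and}\quad\|T_Pg\|_R\le\|g\|_R
\qquad\text{for all } R\ge R_m .
\]
\end{lemma}

\begin{proof}
Let $C_1:=C(d+1)^{k/2}$. For $n\ge k$, (\ref{parseval}) and (\ref{hyp}) give
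\[
\|Tg_n\|_R^2\le\frac{(n+d)!}{(n+d-k)!}\,\frac{C^2}{n^{\tau}R^{2k}}\,\|g_n\|_R^2
\le \frac{C_1^2\,n^{k-\tau}}{R^{2k}}\,\|g_n\|_R^2 ,
\]
while $Tg_n=0$ for $n<k$. The polynomials $Tg_n$ are mutually orthogonal and $k-\tau\ge0$, so summing over $n\le m$ we obtain
\[
\|Tg\|_R\le C_1\,(m+1)^{(k-\tau)/2}R^{-k}\,\|g\|_R .
\]
Choose $C_2\ge1$ with $M(L,R)\le C_2R^\beta$ for all $R\ge1$, and then $A\ge1$ with $A^{k-\beta}\ge2C_1C_2$. For $R\ge R_m$, both $\|Tg\|_R$ and $\|LTg\|_R$ are at most
\[
C_1C_2\,(m+1)^{(k-\tau)/2}R^{-(k-\beta)}\,\|g\|_R\le\tfrac12\|g\|_R .
\]
So $T$ and $LT$ map the polynomials of degree at most $m$ into themselves, with norm at most $1/2$. On this space, then, $U$ has norm at most $2$ and $TU$ has norm at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{key} and the monotonicity of the means, for all $m\ge0$ and $R>0$ we have
\begin{equation}\label{tworadii}
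\|T_Pf_m\|_R\le\|f_m\|_{\max\{R,R_m\}}\le\|f_m\|_R+\|f_m\|_{R_m}.
\end{equation}
By (\ref{order}) there is a $\sigma>\rho$ with $\sigma\kappa<1$. Then $R_m^\sigma=o(m)$, so
\begin{equation}\label{subexp}
M(f,2R_m)\le e^{o(m)} .
\end{equation}
(If $\tau=k$, then $R_m$ is constant and this holds for every entire $f$.) It follows from (\ref{cauchy}) that
\[
K:=\sum_{m=0}^\infty\|f_m\|_{R_m}\le\sum_{m=0}^\infty 2^{-m}M(f,2R_m)<\infty .
\]
Using (\ref{cauchy}) and (\ref{tworadii}), we get for every $R>0$
\[
\sum_{m=0}^\infty M(T_Pf_m,R)\le 2^d\sum_{m=0}^\infty\|T_Pf_m\|_{2R}
\le 2^d\bigl(2M(f,4R)+K\bigr).
\]
Thus $q:=\sum_m T_Pf_m$ converges locally uniformly to an entire function of order at most $\rho$. The function $r:=f-Pq$ also has order at most $\rho$, and it is the locally uniform sum of the polynomials $f_m-P\cdot T_Pf_m$. Differentiating term by term, we conclude from (\ref{division}) that $P_k^*(D)r=0$.
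\end{proof}

\section{Uniqueness of the decomposition}

Uniqueness was proved in \cite[Theorem 3]{AlRe24} in the range (\ref{order}) when $\beta\ge\tau$. When $\beta<\tau$, it was proved for $\rho<2(k-\beta_1)/(k+\beta-\beta_1-\tau)$, where $\beta_1$ is the lowest degree present in $P$. The latter range is smaller than (\ref{order}) if $\beta_1<\beta$. Lemma \ref{key} makes the distinction unnecessary.

\begin{theorem}\label{unique}
Under the hypotheses of Theorem \ref{main}, there is only one pair $(q,r)$ with the stated properties.
\end{theorem}

\begin{proof}
Taking differences, it is enough to show that if $q$ has order at most $\rho$ and $P_k^*(D)(Pq)=0$, then $q=0$. We use two facts about polynomials. First, $Pg=(I-LT)(P_kg)$, so $T_P(Pg)=g$. Second, if $P_k^*(D)h=0$, then $Th=0$, so $T_Ph=0$.

Let $N\ge k$ and $g:=q_0+\cdots+q_N$. Split $Pg=h+v$, where $h$ collects the terms of degree at most $N$. These are also terms of $Pq$, so $P_k^*(D)h=0$, and hence $g=T_Pv$. Now $v$ consists of the terms of degree greater than $N$ in $P\cdot(q_{N-k+1}+\cdots+q_N)$. With $R:=R_{N+k}\ge1$, Lemmas \ref{means} and \ref{key} yield
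\[
\|g\|_1\le\|T_Pv\|_R\le\|v\|_R\le 2^{k-N}M(P,R)\,M(q,2R).
\]
As in (\ref{subexp}), $M(P,R)\,M(q,2R)\le e^{o(N)}$. Letting $N\to\infty$ we find that $\|q\|_1=0$.
\end{proof}

\section{Decompositions in the Banach spaces of Khavinson and Shapiro}

Let $\lambda=(\lambda_m)_{m\ge0}$ be a sequence of positive numbers decreasing to $0$. The space $B_\lambda$ of \cite{KhSh92} consists of the entire functions $f$ with $\|f_m\|_a=o(m^{m/2}\lambda_m^m)$. Under the hypotheses of the next theorem, \cite[Theorem 18]{AlRe23} provides a decomposition with $q\in B_\lambda$ and $r$ entire. Whether $r\in B_\lambda$ is left open there, the difficulty being that $B_\lambda$ need not be stable under multiplication by polynomials. We show that the answer is affirmative.

\begin{theorem}\label{banach}
Let $P$, $\tau$ and $\beta$ be as in Theorem \ref{main}, and suppose that $m^{(k-\tau)/2}\lambda_m^{k-\beta}\to0$. Then every $f\in B_\lambda$ can be written as $f=P\cdot q+r$, with $q,r\in B_\lambda$ and $P_k^*(D)r=0$.
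\end{theorem}

\begin{proof}
The assumption on $\lambda$ says that $R_m\lambda_m\to0$. Let $\omega_m^2:=m^m\,d!/(m+d)!$, with $\omega_0=1$. Since $(1+1/m)^m\le e$, we have $\omega_{m+1}\le2\omega_m$. By (\ref{parseval}), the condition $f\in B_\lambda$ means that $\|f_m\|_1=\varepsilon_m\omega_m\lambda_m^m$ with $\varepsilon_m\to0$. Hence $\|f_m\|_{R_m}\le\varepsilon_m(2R_m\lambda_m)^m$, so $\sum_m\|f_m\|_{R_m}<\infty$. As in the proof of Theorem \ref{main}, the series
\[
q=\sum_m T_Pf_m,\qquad r=\sum_m(f_m-P\cdot T_Pf_m)
\]
converge locally uniformly, $f=Pq+r$, and $P_k^*(D)r=0$.

Let $h=\sum_m h^{(m)}$ be either of these series. Then $h^{(m)}$ has degree at most $m$, and
\[
\|h^{(m)}\|_{R_m}\le2\|f_m\|_{R_m}.
\]
For $q$ this is contained in Lemma \ref{key}. For $r$ it follows from (\ref{division}) and Lemma \ref{key}: the map $u\mapsto u-P_k\cdot Tu$ is an orthogonal projection on each $\mathcal{P}_n(\C^d)$, so by (\ref{parseval}) it does not increase $\|\cdot\|_R$.

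By (\ref{parseval}) again, the term of degree $n\le m$ in $h^{(m)}$ satisfies $\|h^{(m)}_n\|_1\le2R_m^{m-n}\|f_m\|_1$. Since $\omega_m\le2^{m-n}\omega_n$ and $\lambda_m\le\lambda_n$, we obtain
\[
\frac{\|h_n\|_1}{\omega_n\lambda_n^n}\le2\sum_{m\ge n}\varepsilon_m\,(2R_m\lambda_m)^{m-n}.
\]
For large $n$ the right hand side is at most $4\sup_{m\ge n}\varepsilon_m$, which tends to $0$. Thus $h\in B_\lambda$.
\end{proof}

\end{document}
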